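\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[Kleitman's theorem for corners and progressions]
{Complex noise for cylinder products and Kleitman's theorem for corners and progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The difference set of a dense subset of $\F_2^n$ meets every Hamming ball of radius $C\sqrt n$.
We ask whether this remains true for the common differences of $k$-dimensional corners and of longer
arithmetic progressions, over any fixed finite abelian group. It does if the radius is enlarged to
$Cn^{1-c_k}$ for an explicit $c_k>0$. For corners with $k\geq 3$ the radius $C\sqrt n$ is not enough,
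and the exponent that is needed tends to $1$ with $k$. The positive result rests on a sharp
multilinear inequality for noise with a complex parameter, and the negative one on a higher-order
version of niveau sets.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:intro}

\emph{Hamming balls} entered the study of difference sets through a theorem of Kleitman \cite{Kl}, who
proved that a ball is the largest subset of $\F_2^n$ with a given even diameter less than $n$.
It follows that if $A\subseteq\F_2^n$ has density $\delta$, then $A-A$ has an element within distance
$C_\delta\sqrt n$ of $(1,\ldots,1)$. Concentration of measure \cite{McD} gives the same conclusion
for every centre and over every finite abelian group. The order $\sqrt n$ is optimal, as one sees from
the \emph{niveau set} of vectors with at most $n/2-c\sqrt n$ nonzero coordinates; see \cite{Ru} and
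\cite{Gre}. These two facts underlie many constructions in the theory of single recurrence,
among them those of K\v{r}\'{\i}\v{z} \cite{Kr}, Forrest \cite{Fo}, Wolf \cite{Wo}, and Griesmer \cite{G1}.

Less is known for configurations of three or more points. Concentration of measure then produces
approximate configurations, while we want an exact one whose difference is approximately prescribed.
The density Hales--Jewett theorem \cite{FK} gives progressions with a nonzero difference in $\{0,1\}^n$, but
it does not force that difference to have many ones. H\k{a}z{\l}a, Holenstein, and Mossel \cite{HHM}
asked which product distributions hit every dense set with probability bounded below.
Their general theorem needs a correlation hypothesis that fails for progressions and corners;
the case of three points was recently treated in \cite{SSH}. A statement of that kind, applied
to a fixed biased distribution, concerns balls of radius $\varepsilon n$. Approximate Hamming balls
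in tori have also been used for double recurrence in \cite{G2}. To our knowledge, no bound $n^{1-c}$
for the radius was available for the general configurations below, and no obstruction stronger than
a niveau set was known.

Let $G$ be a finite abelian group of order $q\geq 2$ and put $V=G^n$. We write $|d|$ for the number of
nonzero coordinates of $d\in V$, and $de_j$ for the element of $V^k$ with $d$ in the $j$-th place and zeros
elsewhere. A \emph{$k$-dimensional corner} with \emph{difference} $d$ is a tuple
$$ y,\ y+de_1,\ \ldots,\ y+de_k, \qquad y\in V^k . $$
Corners in a set $A\subseteq V^k$ are counted by
$$ \Lambda_d(A):=\E_{y\in V^k}\,\one_A(y)\prod_{j=1}^k\one_A(y+de_j),
\qquad \Lambda(A):=\E_{d\in V}\,\Lambda_d(A), $$
where $\E$ denotes the uniform average. Define the \emph{Kleitman radius} $r_k(G,\delta,n)$ to be the least
integer $r\geq 0$ with the following property: for every $A\subseteq V^k$ of density at least $\delta$ and
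every $v\in V$ there is $d\in V$ such that $|d-v|\leq r$ and $\Lambda_d(A)>0$.
The problem is to decide whether $r_k$ has order $\sqrt n$, as $r_1$ does, and if not, whether it is at least
a power smaller than $n$.

Our first theorem gives the power saving, and also counts the corners. Throughout the paper
\begin{equation}
\label{eq:beta}
\beta:=2^{k-1}\ \text{ if } q=2, \qquad \beta:=4^{k+1}\ \text{ if } q\geq 3 .
\end{equation}

\begin{theorem}
\label{thm:upper}
For every $A\subseteq V^k$, $v\in V$, and $0<r\leq n$ we have
\begin{equation}
\label{eq:main}
\max_{|d-v|\leq r}\Lambda_d(A)\ \geq\ \Lambda(A)^{\frac{\pi}{2}(4qn/r)^{\beta}}-e^{-r/2}.
\end{equation}
Consequently, $r_k(G,\delta,n)\leq C_{k,q,\delta}\,n^{1-1/(\beta+1)}$ for every $0<\delta\leq 1$.
\end{theorem}

The second theorem shows that the classical radius fails from dimension three on.

\begin{theorem}
\label{thm:lower}
Let $k\geq 1$ and $s=\lfloor\log_2(k+1)\rfloor$. There are $\delta,c>0$ and $n_0$, depending only on $k$, such that
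$$ r_k(G,\delta,n)\ \geq\ c\,\Big(\frac{n^s}{\log n}\Big)^{1/(s+1)} $$
for every $G$ and every $n\geq n_0$.
\end{theorem}

Thus the growth exponent of $r_k$ is always less than $1$, and for small fixed $\delta$ it exceeds $1/2$
when $k\geq 3$ and tends to $1$ as $k\to\infty$. We do not determine its exact value for any $k\geq 2$.
Three special cases may help to orient the reader.

\smallskip\noindent
\emph{Difference sets.} For $k=1$ and $G=\F_2$ we have $\beta=1$, and Theorem \ref{thm:upper} returns
the radius $C_\delta\sqrt n$.

\smallskip\noindent
\emph{Three-dimensional corners.} For $k=3$, $G=\F_2$, and small fixed $\delta$, the radius lies between
constant multiples of $n^{2/3}(\log n)^{-1/3}$ and $n^{4/5}$.

\smallskip\noindent
\emph{Arithmetic progressions.} The homomorphism $(y_1,\ldots,y_k)\mapsto y_1+2y_2+\cdots+ky_k$ maps $V^k$ onto
$V$ and sends a corner to a progression $x,x+d,\ldots,x+kd$ with the same difference. By taking preimages we see that
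Theorem \ref{thm:upper} also holds for $(k+1)$-term progressions in subsets of $V$. For instance, every dense
subset of $\F_p^n$ contains such a progression whose difference has all but $O(n^{1-1/(\beta+1)})$ coordinates
equal to $1$. For radii $\varepsilon n$, inequality \eqref{eq:main} loses only a fixed power of the total count.
When $k=2$ and $p$ is odd, that count is at least $(\delta/C_p)^{C_p}$ for sets of density $\delta$, by the removal
lemma of Fox and Lov\'asz \cite{FL}. Hence a set with no three-term progression whose difference lies in a
given ball of radius $\varepsilon n$ has density at most $C_p e^{-c_{p,\varepsilon}n}$.

\smallskip
In Section \ref{sec:noise} we prove the inequality for complex noise, and in Section \ref{sec:upper} we deduce
Theorem \ref{thm:upper} from it. Section \ref{sec:lower} contains the proof of Theorem \ref{thm:lower}.
Both arguments are written out for three-dimensional corners in Section \ref{sec:example}, and
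Section \ref{sec:remarks} discusses how far each of them can go.

\section{Complex noise in the multilinear setting}
\label{sec:noise}

A \emph{cylinder product} on $X_0\times\cdots\times X_k$ is a function $T=F_0F_1\cdots F_k$, where each $F_j$ is
complex-valued, satisfies $|F_j|\leq 1$, and does not depend on the $j$-th variable.
The usual way to estimate an average against $T$ is to remove the factors one at a time by the
Cauchy--Schwarz inequality, as was done by Babai, Nisan, and Szegedy \cite{BNS}. We follow it, but after each step we
keep the part of the kernel that depends only on the doubled variable. This part turns out to be a probability
density, so nothing is lost. Related inductions appear in Sherstov's work on directional derivatives \cite{Sh} and
in the Fourier bounds for polynomials over $\F_2$ in \cite{CHHL}.

We first work on $\Omega=\{-1,1\}^n$ with coordinatewise multiplication. For $w\in\mathbb{C}^n$ with
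$|\operatorname{Im}w_i|<\pi/2$ consider the Riesz product
$$ R_w(z):=\prod_{i=1}^n(1+z_i\tanh w_i)=\prod_{i=1}^n\frac{e^{w_iz_i}}{\cosh w_i},\qquad z\in\Omega . $$
For real $w$ this is a probability density. For other $w$ its $\mathrm{L}^1$ norm is typically exponential in $n$.

\begin{theorem}
\label{thm:strip}
Let $k\geq 1$ and suppose that $|\operatorname{Im}w_i|\leq\pi/2^{k+1}$ for all $i$. Then every cylinder product $T$
on $\Omega^{k+1}$ satisfies
$$ \big|\E_{x^0,\ldots,x^k\in\Omega}\,T(x^0,\ldots,x^k)\,R_w(x^0x^1\cdots x^k)\big|\leq 1 . $$
\end{theorem}

The width of the strip cannot be increased; see Subsection \ref{sub:sharp}.

\begin{proof}
We use induction on $k$ and the identities
\begin{equation}
\label{eq:hyp}
2|\cosh(a+\mathrm{i}b)|^2=\cosh 2a+\cos 2b,\qquad 2|\sinh(a+\mathrm{i}b)|^2=\cosh 2a-\cos 2b .
\end{equation}
For $k=1$ the Fourier--Walsh expansion turns the average into
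$$ \sum_{S\subseteq\{1,\ldots,n\}}\widehat{F_0}(S)\,\widehat{F_1}(S)\prod_{i\in S}\tanh w_i . $$
By \eqref{eq:hyp} we have $|\tanh w_i|\leq 1$, so the Cauchy--Schwarz inequality and Parseval's identity give the claim.

Let $k\geq 2$ and write $u=x^1\cdots x^k$. Since $F_0$ does not depend on $x^0$, the Cauchy--Schwarz inequality in
$x^1,\ldots,x^k$ bounds the squared modulus of the average by
\begin{equation}
\label{eq:cs}
\E_{x,x'\in\Omega}\ \E_{x^1,\ldots,x^k\in\Omega}\ T_{x,x'}(x^1,\ldots,x^k)\,R_w(xu)\,\overline{R_w(x'u)},
\end{equation}
where
$$ T_{x,x'}(x^1,\ldots,x^k):=\prod_{j=1}^k F_j(x,x^1,\ldots,x^k)\,\overline{F_j(x',x^1,\ldots,x^k)} . $$
For fixed $x$ and $x'$ this is a cylinder product on $\Omega^k$. Put $w_i'=w_ix_i+\overline{w_i}x_i'$. The exponential
form of the Riesz product gives
$$ R_w(xu)\,\overline{R_w(x'u)}=D(x,x')\,R_{w'}(u),\qquad
D(x,x'):=\prod_{i=1}^n\frac{\cosh w_i'}{|\cosh w_i|^2}. $$
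If $w_i=a_i+\mathrm{i}b_i$, then $w_i'=\pm 2a_i$ when $x_i=x_i'$, and $w_i'=\pm 2\mathrm{i}b_i$ otherwise.
Therefore $|\operatorname{Im}w_i'|\leq\pi/2^k$, and $\cosh w_i'$ equals $\cosh 2a_i$ or $\cos 2b_i$, respectively.
Both numbers are positive, so $D>0$, and \eqref{eq:hyp} shows that $\E_{x,x'}D(x,x')=1$.
By the induction hypothesis the inner average in \eqref{eq:cs} has modulus at most $D(x,x')$. Hence
\eqref{eq:cs} is at most $1$.
\end{proof}

We now return to a general group $G$. Let $\mu_1$ be the uniform probability measure on $G^{k+1}$, and let $\mu_0$ be
the uniform probability measure on the subgroup of tuples with sum zero. For $t\in\mathbb{C}$ put
$$ \mu_t:=(1-t)\mu_0+t\mu_1 . $$
This is a probability measure for $0\leq t\leq\tau$, where $\tau:=q/(q-1)$. We identify $V^{k+1}$ with $(G^{k+1})^n$,
and with $\beta$ as in \eqref{eq:beta} we define the lens
$$ \mathcal{L}:=\Big\{t\in\mathbb{C}\setminus\{0,\tau\}\,:\,\Big|\arg\frac{t}{\tau-t}\Big|<\frac{\pi}{2\beta}\Big\}. $$
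Its intersection with the real axis is $(0,\tau)$.

\begin{proposition}
\label{prop:lens}
If $T$ is a cylinder product on $V^{k+1}$, then the polynomial $P(t):=\int T\,d\mu_t^{\otimes n}$ satisfies
$|P(t)|\leq 1$ for all $t\in\mathcal{L}$.
\end{proposition}

\begin{proof}
\emph{Case 1: $q=2$.} Identify $G$ with $\{-1,1\}$. The density of $\mu_t$ with respect to $\mu_1$ is
$1+(1-t)x^0\cdots x^k$. For $t\in\mathcal{L}$ put $w=\frac12\log\frac{2-t}{t}$. Then $\tanh w=1-t$ and
$|\operatorname{Im}w|<\pi/2^{k+1}$, so Theorem \ref{thm:strip} applies.

\smallskip
\emph{Case 2: $q\geq 3$.} We embed the previous case by restricting each variable to two random values.
Put $\theta=2^{-k-1}$. Choose independent tuples $\xi,\eta\in G^{k+1}$ with laws $\mu_0$ and $\mu_1$.
For $\epsilon\in\{-1,1\}^{k+1}$ let $x(\epsilon)$ be the tuple whose $j$-th entry is $\xi^j$ if $\epsilon^j=1$ and
$\eta^j$ if $\epsilon^j=-1$. When $\epsilon=(1,\ldots,1)$, the law of $x(\epsilon)$ is $\mu_0$. For every other
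$\epsilon$ it is $\mu_1$, because any $k$ entries of $\xi$ are independent and uniform. Thus, for $\rho\in\mathbb{C}$
and any function $f$ on $G^{k+1}$,
\begin{equation}
\label{eq:embed}
\E_{\xi,\eta}\,\E_\epsilon\,(1+\rho\,\epsilon^0\cdots\epsilon^k)\,f(x(\epsilon))=\int f\,d\mu_{1-\theta(1+\rho)} .
\end{equation}
The values $\rho=\tanh(\mp\mathrm{i}\pi\theta)$ correspond to the points
$$ t_\pm:=1-\theta\pm\mathrm{i}\,\theta\tan(\pi\theta) . $$

We claim that
\begin{equation}
\label{eq:vertices}
\Big|\int T\,d(\mu_{t_1}\otimes\cdots\otimes\mu_{t_n})\Big|\leq 1
\end{equation}
whenever all $t_i$ belong to $\{0,\tau,t_+,t_-\}$. In the coordinates with $t_i\in\{0,\tau\}$ we integrate against a
probability measure, so it suffices to treat each fixed value of those coordinates. In every other coordinate we use
\eqref{eq:embed} and fix the corresponding $\xi$ and $\eta$. The $j$-th argument of $T$ then depends only on the signs
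$\epsilon^j$, so $T$ becomes a cylinder product in the signs. Theorem \ref{thm:strip} proves the claim.

The integral in \eqref{eq:vertices} is affine in each $t_i$. Hence \eqref{eq:vertices} holds for all $t_i$ in the convex
hull of the four points, and it remains to check that this hull contains $\mathcal{L}$.
Since $1-\theta\leq 1$ and $\tau-1+\theta\leq 1$, the triangle with vertices $0,\tau,t_+$ has angles at $0$ and $\tau$
of size at least
$$ \arctan(\theta\tan(\pi\theta))\geq\arctan(\pi\theta^2)\geq\frac{\pi\theta^2}{2}=\frac{\pi}{2\beta}. $$
If $\operatorname{Im}t>0$, then $\arg\frac{t}{\tau-t}$ is the sum of the angles at $0$ and $\tau$ of the triangle with
vertices $0,\tau,t$. So every point of $\mathcal{L}$ in the upper half-plane lies in the first triangle.
The lower half-plane is symmetric.
\end{proof}

\section{Proof of the upper bound}
\label{sec:upper}

If a set has few corners with difference near $v$, then the associated polynomial $P$ is very small near $t=0$.
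We carry this information to $t=1$ by the classical two-constants theorem, in the following explicit form.

\begin{lemma}
\label{lem:two}
Let $f$ be holomorphic with $|f|\leq 1$ on the half-plane $\operatorname{Re}\zeta>0$. Suppose that $|f|\leq e^{-M}$ on
$[R,\infty)$, where $M,R>0$. Then
$$ |f(\zeta)|\leq\exp\Big(-\frac{2M\zeta}{\pi R}\Big)\qquad\text{for } 0<\zeta<R . $$
\end{lemma}

\begin{proof}
On the half-plane with the ray $[R,\infty)$ removed, the function
$h(\zeta)=\frac2\pi\operatorname{Re}\arcsin(\zeta/R)$ is harmonic and takes values in $(0,1)$. It tends to $0$ on the
imaginary axis and to $1$ on the ray. Thus $\log|f|+Mh$ is subharmonic and bounded above, and its upper limit at every
finite boundary point is at most $0$. By the extended maximum principle \cite[Section 3.6]{Ra}, which allows us to
disregard the boundary point $\infty$, it is nonpositive. Finally, $\arcsin y\geq y$ for $0<y<1$.
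\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Given $x^0,\ldots,x^k\in V$, put
$$ y=(x^1,\ldots,x^k),\qquad z=x^0+\cdots+x^k,\qquad d=v-z . $$
The point $y$ does not depend on $x^0$. The $j$-th entry of $y+de_j$ is $v-\sum_{l\neq j}x^l$, so this point does not
depend on $x^j$. Therefore
\begin{equation}
\label{eq:T}
T(x^0,\ldots,x^k):=\one_A(y)\prod_{j=1}^k\one_A(y+de_j)
\end{equation}
is a cylinder product. Let $P$ be its polynomial from Proposition \ref{prop:lens}.

For $0\leq t\leq 1$, under $\mu_t^{\otimes n}$ the point $y$ is uniform and independent of $z$. The coordinates of $z$ are
independent; each is set to $0$ with probability $1-t$ and is chosen uniformly otherwise. Hence $P(t)$ is the
expectation of $\Lambda_{v-z}(A)$, and in particular $P(1)=\Lambda(A)$. Put $t_0=r/(4n)$. For $0<t\leq t_0$,
Markov's inequality gives
$$ \PP(|z|>r)\leq e^{-r}\big(1+(e-1)t\big)^n\leq e^{-r+(e-1)r/4}\leq e^{-r/2}, $$
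and therefore
$$ 0\leq P(t)\leq B:=\max_{|d-v|\leq r}\Lambda_d(A)+e^{-r/2}. $$
If $B\geq 1$, then \eqref{eq:main} is trivial, so assume that $B<1$.

The function $\zeta=((\tau-t)/t)^\beta$ maps $\mathcal{L}$ conformally onto the right half-plane. It sends $(0,t_0]$ to
$[R,\infty)$, where $R=((\tau-t_0)/t_0)^\beta$, and it sends $1$ to $\zeta_1=(\tau-1)^\beta<R$. Moreover,
$$ \frac{\zeta_1}{R}\geq\Big(\frac{(\tau-1)t_0}{\tau}\Big)^\beta=\Big(\frac{r}{4qn}\Big)^\beta . $$
Proposition \ref{prop:lens} and Lemma \ref{lem:two}, with $e^{-M}=B$, yield
$$ \Lambda(A)=P(1)\leq B^{\frac2\pi(r/(4qn))^\beta}, $$
which is \eqref{eq:main}.

For the second assertion we need the standard counting form of the multidimensional Szemer\'edi theorem.
The simplex removal lemma \cite{Go}, \cite{NRS}, \cite{RS} says that for every $k$ and $\delta>0$ there is
$c(k,\delta)\in(0,1)$ with the following property. If a $(k+1)$-partite $k$-uniform hypergraph with parts of size $N$
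has fewer than $c(k,\delta)N^{k+1}$ simplices, then all of them can be destroyed by deleting fewer than $\delta N^k$ edges.
The factors in \eqref{eq:T} define such a hypergraph with $N=|V|$ and $\Lambda(A)N^{k+1}$ simplices. The $|A|$ simplices
with $d=0$ are pairwise edge-disjoint, because any $k$ of their vertices determine the last one.
So $\Lambda(A)\geq c(k,\delta)$ whenever $A$ has density at least $\delta$. The right-hand side of \eqref{eq:main} is
then positive as soon as
$$ r^{\beta+1}>\pi(4qn)^\beta\log\frac{1}{c(k,\delta)} . $$
Together with the trivial bound $r_k(G,\delta,n)\leq n$, this finishes the proof.
\end{proof}

\section{Niveau sets of higher order}
\label{sec:lower}

A niveau set is built from a linear statistic that is typically of size $\sqrt n$, but only of size $O(r)$ when the
difference is within $r$ of the centre. We replace it by an $s$-linear statistic, which vanishes to order $s$ at the
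centre. The point is that it can still be split into terms that each omit one variable.

Let $s$ be as in Theorem \ref{thm:lower}, so that $2^s\leq k+1$. Put $m=\lfloor n/s\rfloor$, assume that $m\geq 2$, and fix
disjoint sets $I_1,\ldots,I_s\subseteq\{1,\ldots,n\}$ of size $m$.

\begin{lemma}
\label{lem:tensor}
For every integer $1\leq r\leq m$ there are signs $a_{i_1,\ldots,i_s}\in\{-1,1\}$, $i_l\in I_l$, such that the form
$$ a(u_1,\ldots,u_s):=\sum_{i_1\in I_1}\cdots\sum_{i_s\in I_s}a_{i_1,\ldots,i_s}\,u_1(i_1)\cdots u_s(i_s) $$
satisfies
$$ |a(u_1,\ldots,u_s)|\leq 2\big(s\,r^{s+1}\log(2m)\big)^{1/2} $$
whenever each $u_l\in[-1,1]^{I_l}$ has at most $r$ nonzero entries.
\end{lemma}

\begin{proof}
By convexity we may assume that each $u_l$ has exactly $r$ nonzero entries, all equal to $\pm 1$. There are at most
$(2m)^{sr}$ such tuples. Choose the signs independently at random. For a given tuple the form is a sum of $r^s$
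independent signs, so by Hoeffding's inequality the bound fails with probability at most $2(2m)^{-2sr}$.
Since $2(2m)^{-sr}<1$, some choice works for all tuples.
\end{proof}

\begin{proposition}
\label{prop:niveau}
There is $\delta=\delta(s)>0$ with the following property. If an integer $1\leq r\leq m$ satisfies
\begin{equation}
\label{eq:rcond}
4^{s+3}s\,r^{s+1}\log(2m)<m^s,
\end{equation}
then there are sets $C_0,\ldots,C_k\subseteq V^{k+1}$ such that membership in $C_j$ does not depend on $x^j$, the
intersection $C=C_0\cap\cdots\cap C_k$ has density at least $\delta$, and $|x^0+\cdots+x^k|>r$ at every point of $C$.
\end{proposition}

\begin{proof}
Fix a surjection $\omega=(\omega_1,\ldots,\omega_s)\colon\{0,\ldots,k\}\to\{0,1\}^s$. Fix also a function
$h\colon G\to\{-1,0,1\}$ that has mean zero and vanishes at no more than one point, so that $\E h^2\geq 2/3$.
For $1\leq l\leq s$ and $i\in I_l$ define
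$$ U_l^0(i):=h\Big(\sum_{j\,:\,\omega_l(j)=0}x_i^j\Big),\qquad
U_l^1(i):=h\Big(-\sum_{j\,:\,\omega_l(j)=1}x_i^j\Big). $$
With the form $a$ from Lemma \ref{lem:tensor}, put
$$ \Phi:=a(U_1^0-U_1^1,\ldots,U_s^0-U_s^1)=\sum_{\sigma\in\{0,1\}^s}\Phi_\sigma,\qquad
\Phi_\sigma:=(-1)^{\sigma_1+\cdots+\sigma_s}a(U_1^{\sigma_1},\ldots,U_s^{\sigma_s}). $$
For each $\sigma$ choose $j(\sigma)$ with $\omega_l(j(\sigma))=1-\sigma_l$ for all $l$. These indices are distinct, and
$\Phi_\sigma$ does not depend on $x^{j(\sigma)}$.

\smallskip
\emph{Step 1: $\Phi$ is small when the sum is sparse.} Let $z=x^0+\cdots+x^k$. If $i\in I_l$ and $z_i=0$, then
$U_l^0(i)=U_l^1(i)$. So if $|z|\leq r$, each vector $U_l^0-U_l^1$ has at most $r$ nonzero entries, all of modulus at most
$2$. Lemma \ref{lem:tensor} and \eqref{eq:rcond} give
\begin{equation}
\label{eq:small}
|\Phi|\leq 2^{s+1}\big(s\,r^{s+1}\log(2m)\big)^{1/2}<\tfrac14 m^{s/2}\qquad\text{whenever } |z|\leq r .
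\end{equation}

\emph{Step 2: $\Phi$ is often large.} Let $(x^0,\ldots,x^k)$ be uniformly random. The $2sm$ variables $U_l^0(i)$,
$U_l^1(i)$ are independent, and each has the law of $h$. The differences $\varphi_l(i)=U_l^0(i)-U_l^1(i)$ are then
independent, with mean zero and a common variance $\kappa\geq 4/3$, and $\E\varphi_l(i)^4\leq 4\kappa\leq 3\kappa^2$.
By orthogonality,
$$ \E\Phi^2=\kappa^sm^s\geq m^s,\qquad \E\Phi_\sigma^2\leq m^s . $$
Expanding the fourth power shows that $\E(\sum_i c_i\varphi_l(i))^4\leq 3\kappa^2(\sum_i c_i^2)^2$ for real $c_i$.
Write $\Phi=\sum_i\varphi_s(i)\Psi_i$, where the $\Psi_i$ are $(s-1)$-linear forms in $\varphi_1,\ldots,\varphi_{s-1}$.
Conditioning on the $\Psi_i$ and using Minkowski's inequality, we get
$\E\Phi^4\leq 3\kappa^2(\sum_i\|\Psi_i\|_4^2)^2$. Induction on the number of factors therefore gives
$\E\Phi^4\leq 3^s(\E\Phi^2)^2$. By the Paley--Zygmund inequality,
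$$ \PP\big(|\Phi|\geq\tfrac12m^{s/2}\big)\geq\tfrac12\,3^{-s}. $$
By Chebyshev's inequality, the probability that $|\Phi_\sigma|\geq 5^sm^{s/2}$ for some $\sigma$ is at most
$2^s25^{-s}\leq\frac14\,3^{-s}$. Hence the event
$$ \mathcal{E}:=\big\{|\Phi|\geq\tfrac12m^{s/2}\ \text{ and }\ |\Phi_\sigma|<5^sm^{s/2}\text{ for all }\sigma\big\} $$
has probability at least $\frac14\,3^{-s}$.

\smallskip
\emph{Step 3: the sets.} Divide $[-5^sm^{s/2},5^sm^{s/2})$ into $8\cdot 10^s$ intervals of length $2^{-s-2}m^{s/2}$.
By the pigeonhole principle we can choose one of them, $J_\sigma$, for each $\sigma$, so that the set
$$ C:=\{\Phi_\sigma\in J_\sigma\text{ for all }\sigma\} $$
satisfies
$$ \PP(C\cap\mathcal{E})\geq\delta:=\tfrac14\,3^{-s}(8\cdot 10^s)^{-2^s}. $$
The values of $\Phi$ at any two points of $C$ differ by at most $\frac14m^{s/2}$. Since $C$ meets $\mathcal{E}$, we have
$|\Phi|\geq\frac14m^{s/2}$ on all of $C$, and so $|z|>r$ on $C$ by \eqref{eq:small}. It remains to set
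$C_{j(\sigma)}=\{\Phi_\sigma\in J_\sigma\}$, and $C_j=V^{k+1}$ for the other indices $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $c$ is small and $n$ is large in terms of $k$, then $r=\lceil c(n^s/\log n)^{1/(s+1)}\rceil$ satisfies $r\leq m$ and
\eqref{eq:rcond}. Take the sets from Proposition \ref{prop:niveau}. Parametrize $V^{k+1}$ by
$$ \mathbf{x}(y,z):=(z-y_1-\cdots-y_k,\ y_1,\ldots,y_k),\qquad y\in V^k,\ z\in V, $$
so that the entries of $\mathbf{x}(y,z)$ add up to $z$. Put $A_j=\{y:\mathbf{x}(y,0)\in C_j\}$.
The points $\mathbf{x}(y,z)$ and $\mathbf{x}(y,0)$ differ only in the variable $x^0$. For $j\geq 1$, the points
$\mathbf{x}(y,z)$ and $\mathbf{x}(y-ze_j,0)$ differ only in the variable $x^j$. Therefore
\begin{equation}
\label{eq:dictionary}
\mathbf{x}(y,z)\in C\iff y\in A_0\ \text{ and }\ y-ze_j\in A_j\ \text{ for } j=1,\ldots,k .
\end{equation}
By averaging over $z$, there is $v\in V$ for which the set $A:=\{y:\mathbf{x}(y,v)\in C\}$ has density at least $\delta$.

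Suppose that $A$ contains a corner $y,y+de_1,\ldots,y+de_k$. Applying \eqref{eq:dictionary} with $z=v$ to each of its
points, we find that $y\in A_0$ and $y-(v-d)e_j\in A_j$ for $j=1,\ldots,k$. Applying it once more, with $z=v-d$, we get
$\mathbf{x}(y,v-d)\in C$. Thus $|d-v|>r$, which proves that $r_k(G,\delta,n)>r$.
\end{proof}

\section{The case of three-dimensional corners}
\label{sec:example}

Take $k=3$ and $G=\{-1,1\}$, written multiplicatively, so that there are four variables $x^0,x^1,x^2,x^3$.

For the upper bound we start with $|\operatorname{Im}w_i|\leq\pi/16$. Two applications of the Cauchy--Schwarz inequality
remove $F_0$ and then $F_1$. Each at most doubles the imaginary parts, so we arrive at a bilinear average with
$|\operatorname{Im}w_i|\leq\pi/4$, which Parseval's identity controls. The lens $\mathcal{L}$ has opening $\pi/4$ at the
origin. If no corner has its difference within $r$ of $v$, then $P\leq e^{-r/2}$ on a segment of length $r/(4n)$.
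Seen from $t=1$, this segment has harmonic measure of order $(r/n)^4$. Hence $\Lambda(A)\leq\exp(-c\,r^5/n^4)$, which is
impossible for a dense set once $r$ is a large multiple of $n^{4/5}$.

For the lower bound we have $s=2$, and $a$ is a bilinear form with random signs. We use the two splittings
$\{0,1\}\cup\{2,3\}$ and $\{0,2\}\cup\{1,3\}$ of the variables. The statistic is
\begin{align*}
\Phi&=a(x^0x^1-x^2x^3,\ x^0x^2-x^1x^3)\\
&=a(x^0x^1,x^0x^2)-a(x^0x^1,x^1x^3)-a(x^2x^3,x^0x^2)+a(x^2x^3,x^1x^3),
\end{align*}
where the two arguments are restricted to $I_1$ and $I_2$. The four terms omit $x^3$, $x^2$, $x^1$, and $x^0$, in this
order. Typically $\Phi$ has size about $n$. If $x^0x^1x^2x^3$ has at most $r$ entries equal to $-1$, then only an
$r\times r$ submatrix of $a$ contributes, and $|\Phi|=O(r^{3/2}\sqrt{\log n})$. The two sizes become comparable at
$r\approx n^{2/3}(\log n)^{-1/3}$.

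\section{Concluding remarks}
\label{sec:remarks}

\subsection{Sharpness of the strip}
\label{sub:sharp}

Let $\alpha=\pi/2^k$ and $z=x^0\cdots x^k\in\Omega$. The function $T=\exp(\mathrm{i}\alpha\sum_i z_i)$ is a cylinder
product. Indeed, write $x_i^j=1-2b_i^j$ with $b_i^j\in\{0,1\}$ and expand $z_i$. The only monomial that involves all
$k+1$ variables has coefficient $(-2)^{k+1}$, so it contributes a multiple of $2\pi$ to the phase. This is the
nonclassical polynomial phase that Bhowmick and Lovett \cite{BL} compared with the majority function.
If every $w_i$ equals $-\mathrm{i}b$, the average in Theorem \ref{thm:strip} is
$$ \Big(\frac{\cos(\alpha-b)}{\cos b}\Big)^n . $$
For $\alpha/2<b<\alpha$ it grows exponentially with $n$. So the constant $\pi/2^{k+1}$ in Theorem \ref{thm:strip} is
optimal for every $k$, even if the bound $1$ is replaced by any quantity independent of $n$.
This example is not nonnegative, and it does not show that Theorem \ref{thm:upper} is sharp.

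\subsection{The order of vanishing}

The value of $s$ in Section \ref{sec:lower} is also the largest possible one for that construction. Suppose that a
nonzero function $\Psi$ on $(G^s)^{k+1}$ is a sum of $k+1$ functions, each omitting one variable, and that $\Psi$ vanishes
whenever some coordinate of $x^0+\cdots+x^k$ is zero. Choose a frequency $(\gamma^0,\ldots,\gamma^k)$ at which
$\widehat\Psi\neq 0$, and put
$$ c(\eta):=\widehat\Psi(\gamma^0+\eta,\ldots,\gamma^k+\eta),\qquad\eta\in\widehat G^{\,s}. $$
By the first assumption, $c$ is supported on the at most $k+1$ points $-\gamma^j$. By the second, $c$ has sum zero along
every line parallel to a coordinate axis. A nonzero function with the latter property is nonzero on at least two
slices orthogonal to the last axis, so by induction it has at least $2^s$ points in its support. Hence $2^s\leq k+1$.

\subsection{Remaining questions}

For $G=\F_2$ and small fixed $\delta$, our results place the exponent of $r_k$ between
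$$ 1-\frac{1}{\lfloor\log_2(k+1)\rfloor+1}\qquad\text{and}\qquad 1-\frac{1}{2^{k-1}+1}. $$
These agree only for $k=1$. The first open case is that of planar corners, where the exponent lies in $[1/2,2/3]$.
Theorem \ref{thm:lower} does not pass to arithmetic progressions, and we do not know whether the radius $C\sqrt n$
suffices for progressions of every fixed length.

\end{document}
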